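\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\ppp}{{p'(\cdot)}}
\newcommand{\CD}{C_\mathrm{D}}

\title{Diening's averaging criterion in spaces of homogeneous type\\
via a weak-type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For exponents with $1<p_-\le p_+<\infty$, the Hardy--Littlewood maximal operator is
bounded on $L^\pp$ exactly when the averaging operators over disjoint cubes are
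uniformly bounded. We derive this criterion from two short lemmas, on any space of
homogeneous type with a Borel-semiregular measure. The lemmas give a modular weak-type
inequality whose error is integrable over the levels, and one integration finishes
the proof.

\medskip\noindent
\textbf{MSC~2020:} 42B25, 46E30, 30L99.
\end{abstract}

\section{Introduction}

A theorem of Diening~\cite{LD05} from 2005 states that, for $1<p_-\le p_+<\infty$,
averages over pairwise disjoint cubes decide whether the Hardy--Littlewood maximal
operator~$M$ is bounded on $L^\pp(\mathbb{R}^n)$. It is the starting point for later
characterizations of this property, such as those of Lerner~\cite{AL26a,AL26b}.

Shalukhina carried the theorem over to unbounded spaces of homogeneous type, using the
dyadic cubes of Hyt\"onen and Kairema~\cite{HK12}; see~\cite[Theorem~1.1]{AS26} and
the reference given there. We give a simpler proof of her result. The proof makes no
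use of unboundedness, so we omit that hypothesis.

\begin{theorem}[Averaging criterion]\label{th:main}
Let $\mathscr{D}$ be a dyadic system on a space of homogeneous type $(\Omega,d,\mu)$
whose measure is Borel-semiregular, and let $1<p_-\le p_+<\infty$. The following are
equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $M$ is bounded on $L^\pp(\Omega,\mu)$;
\item[\textnormal{(ii)}] the operators
\[
T_\mathcal{Q}f:=\sum_{Q\in\mathcal{Q}}
\bigg(\frac1{\mu(Q)}\int_Q|f|\,d\mu\bigg)\one_Q
\]
are bounded on $L^\pp(\Omega,\mu)$, uniformly over the families
$\mathcal{Q}\subseteq\mathscr{D}$ of pairwise disjoint cubes.
\end{enumerate}
\end{theorem}

The first proofs went through Musielak--Orlicz spaces. In~$\mathbb{R}^n$,
Lerner~\cite{AL26a} pointed out another route, based on the median maximal operator
and a duality theorem for~$M$. The simplest earlier proof known to us is
Shalukhina's~\cite{AS26}. It starts from a stopping-time estimate and continues with a
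modular reverse H\"older inequality, two comparison lemmas, the extremal construction
of an error function on cubes, and a Jensen-type inequality, which is finally applied
to a smaller exponent. We keep the stopping-time estimate and need none of these
five later steps.

The idea is as follows. Condition~(ii) controls the modular of $T_\mathcal{Q}g$ well
when $g$ has modular about~$1$. To sum over the levels of $Mf$, one must also handle
functions~$g$ of small modular~$\tau$. Multiplication by $\tau^{-1/\pp}$ brings the
modular back to~$1$, so it is enough that $T_\mathcal{Q}$ remain bounded after
conjugation by this weight. With the background of Section~\ref{sec:prelim} in place,
we argue in three steps:
\begin{enumerate}
\item Section~\ref{sec:bump} shows that $T_\mathcal{Q}$ remains bounded between any
two weights that satisfy a \emph{power bump condition} on the cubes of~$\mathcal{Q}$.
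\item Section~\ref{sec:weak} tests~(ii) on a single pair of functions to show that the
cubes on which $\tau^{-1/\pp}$ oscillates too much are negligible. This gives a
\emph{weak-type inequality with integrable error}.
\item Section~\ref{sec:proof} integrates that inequality over the levels.
\end{enumerate}

Several ingredients are borrowed. The level-set decay behind Lemma~\ref{le:bump} is
Diening's \cite[Lemma~5.5]{LD05}, and we run and dualize it as
in~\cite[Lemma~3.1]{AS26}. Power bumps go back to Neugebauer~\cite{N83}, and
conjugation by the exponential of a slowly oscillating function to Coifman, Rochberg
and Weiss~\cite{CRW76}. Lemma~\ref{le:osc} is a two-sided variant of
Lerner's~\cite[Lemma~3.1]{AL26b}, where the same test function and a similar
monotonicity are used to draw a consequence from the boundedness of~$M$. Errors that
decay like a power of the level occur in~\cite{AL17,AS26}, a level-dependent
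truncation occurs in~\cite[Section~5]{AS26}, and Gon\c{c}alves, Oikari and
Roberts~\cite{GOR26} also treat separately the modulars above and below a threshold.
Our contribution is the conjugation argument of Theorem~\ref{th:weak}, which passes
directly from the two lemmas to the maximal operator.

We claim no new criterion for bounded spaces. There, single cubes are already known
to suffice in~(ii); see~\cite[Corollary~7.4]{AS26ends}.

\section{Preliminaries}
\label{sec:prelim}

Let $(\Omega,\mu)$ be a complete $\sigma$-finite measure space. An \emph{exponent} is
a measurable function $\pp:\Omega\to(1,\infty)$, and we always assume that its
essential infimum~$p_-$ and essential supremum~$p_+$ satisfy $1<p_-\le p_+<\infty$.
The conjugate exponent, given by $1/p+1/p'=1$, then has the same property. The space
$L^\pp(\Omega,\mu)$ is defined by the modular and the norm
\[
\varrho_\pp(f):=\int_\Omega|f(x)|^{p(x)}\,d\mu(x),
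\qquad
\|f\|_\pp:=\inf\{\lambda>0:\varrho_\pp(f/\lambda)\le1\}.
\]

\begin{theorem}[Basic properties]\label{th:basic}
Let $f,g,f_j$ be measurable functions.
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(norm and modular)} $\varrho_\pp(f)$ lies between
$\|f\|_\pp^{p_-}$ and $\|f\|_\pp^{p_+}$.
\item[\textnormal{(b)}] \emph{(H\"older's inequality and its converse)}
\[
\tfrac12\,\|f\|_\pp\le\sup_{\|g\|_\ppp\le1}\int_\Omega|fg|\,d\mu\le2\,\|f\|_\pp.
\]
\item[\textnormal{(c)}] \emph{(series)}
$\big\|\sum_j|f_j|\big\|_\pp\le\sum_j\|f_j\|_\pp$.
\item[\textnormal{(d)}] \emph{(disjoint supports)} If $fg=0$ and $p_+\le q<\infty$,
then $\|f\|_\pp^q+\|g\|_\pp^q\le\|f+g\|_\pp^q$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a) and~(b), see \cite[Lemmas~3.2.5 and~3.2.20, Corollary~3.2.14]{DHHR11}.
Part~(c) follows from the triangle inequality and monotone convergence. In~(d) we may
assume $\|f+g\|_\pp=1$. By~(a), the left-hand side is then at most
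$\varrho_\pp(f)+\varrho_\pp(g)=\varrho_\pp(f+g)=1$.
\end{proof}

\begin{definition}
A \emph{space of homogeneous type} $(\Omega,d,\mu)$ consists of a quasi-metric~$d$
on~$\Omega$ and a complete measure~$\mu$, defined at least on all Borel sets and all
balls, such that $0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$ for all $x$ and $r>0$.
The measure is \emph{Borel-semiregular} if each measurable set of finite measure
agrees with a Borel set up to a null set.
\end{definition}

We write $\av{f}{E}:=\mu(E)^{-1}\int_Ef\,d\mu$ and
$Mf(x):=\sup_{B\ni x}\av{|f|}{B}$, where $B$ runs over balls. By a \emph{dyadic
system} we mean the one constructed in~\cite[Theorems~2.2 and~4.1]{HK12}. We use the
properties below. The comparisons of measures come from the doubling condition, since
a cube of generation~$k$ contains a ball of radius comparable to~$\delta^k$.

\begin{theorem}[Hyt\"onen--Kairema]\label{th:HK}
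On a space of homogeneous type there are constants $\delta\in(0,1)$ and $\CD\ge1$ and
a system of \emph{cubes} $\mathscr{D}=\mathscr{D}^1\cup\dots\cup\mathscr{D}^K$, with
\emph{grids} $\mathscr{D}^t=\bigcup_{k\in\mathbb{Z}}\mathscr{D}^t_k$, such that:
\begin{enumerate}
\item[\textnormal{(a)}] $\mathscr{D}^t_k$ is a countable partition of~$\Omega$ into
Borel sets of positive finite measure and diameter at most $\CD\,\delta^k$;
\item[\textnormal{(b)}] each $Q'\in\mathscr{D}^t_{k+1}$ lies in some
$Q\in\mathscr{D}^t_k$, and $\mu(Q)\le\CD\,\mu(Q')$;
\item[\textnormal{(c)}] each cube lies in a ball, and each ball lies in a cube, whose
measure is at most $\CD$ times its own.
\end{enumerate}
\end{theorem}

Put $M^{\mathscr{D}^t}f(x):=\sup\{\av{|f|}{Q}:x\in Q\in\mathscr{D}^t\}$. For every
disjoint family $\mathcal{Q}\subseteq\mathscr{D}$, part~(c) gives
\begin{equation}\label{eq:compare}
T_\mathcal{Q}f\le\CD\,Mf
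\quad\text{and}\quad
Mf\le\CD\sum_{t=1}^KM^{\mathscr{D}^t}f.
\end{equation}
Semiregularity is needed only for the following standard fact.

\begin{lemma}[Differentiation]\label{le:diff}
Let $\mu$ be Borel-semiregular, and let $h$ be integrable on $Q\in\mathscr{D}^t$. For
almost every $x\in Q$, the average of~$h$ over the cube of $\mathscr{D}^t_k$
containing~$x$ tends to $h(x)$ as $k\to\infty$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:HK}(a), every open set is a countable union of cubes
of~$\mathscr{D}^t$, so the grid generates the Borel $\sigma$-algebra. By
semiregularity, $h$ agrees almost everywhere on~$Q$ with a Borel function. The claim is
now L\'evy's martingale convergence theorem on the finite measure space~$Q$.
\end{proof}

Finally, condition~(ii) passes to the conjugate exponent. Indeed, for $f,g\ge0$,
\begin{equation}\label{eq:sym}
\int_\Omega g\,T_\mathcal{Q}f\,d\mu
=\sum_{Q\in\mathcal{Q}}\mu(Q)\,\av{f}{Q}\av{g}{Q}
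=\int_\Omega f\,T_\mathcal{Q}g\,d\mu.
\end{equation}
By Theorem~\ref{th:basic}(b), the norm of $T_\mathcal{Q}$ on $L^\ppp$ is therefore at
most four times its norm on~$L^\pp$.

\section{Averaging Operators under a Power Bump Condition}
\label{sec:bump}

In this section and the next, we work under the hypotheses of Theorem~\ref{th:main}
and assume~(ii). We fix $A\ge1$ that bounds the norms of all $T_\mathcal{Q}$ on both
$L^\pp$ and~$L^\ppp$. All cubes are taken from one grid~$\mathscr{D}^t$, and the
constants depend only on $A$, $p_-$, $p_+$ and~$\CD$.

\begin{lemma}[Bump estimate]\label{le:bump}
There are $s>1$ and $C_0\ge1$ with the following property. Let $\mathcal{Q}$ be a
nonempty finite disjoint family of cubes, and let $u,v\ge0$ satisfy
$0<\av{u^s}{Q},\av{v^s}{Q}<\infty$ for all $Q\in\mathcal{Q}$. Then, for every $g\ge0$
in $L^\pp$,
\[
\|u\,T_\mathcal{Q}(vg)\|_\pp
\le C_0\,\max_{Q\in\mathcal{Q}}\big(\av{u^s}{Q}\av{v^s}{Q}\big)^{1/s}\,\|g\|_\pp.
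\]
\end{lemma}
\begin{proof}
Put $a:=2\CD$, $q:=\max\{p_+,(p')_+\}$ and $\beta:=(1-(2A)^{-q})^{1/q}<1$. Choose
$s>1$ so large that $a^{1/s}\beta<1$, and let $R:=a^{1/s}/(1-a^{1/s}\beta)$.

\paragraph*{Step 1: One weight.}
Let $\|\cdot\|$ be either $\|\cdot\|_\pp$ or $\|\cdot\|_\ppp$. Let
$\varphi=\sum_{Q\in\mathcal{Q}}c_Q\one_Q$ with $0\le c_Q<\infty$, and let $h\ge0$
satisfy $\av{h}{Q}\le1$ for all $Q\in\mathcal{Q}$. We claim that
\begin{equation}\label{eq:one-weight}
\|h^{1/s}\varphi\|\le R\,\|\varphi\|.
\end{equation}
Set $\mathcal{P}_0:=\mathcal{Q}$. For $j\ge1$, let $\mathcal{P}_j$ consist of the
maximal cubes among those~$P$ that lie in a member of~$\mathcal{Q}$ and satisfy
$\av{h}{P}>a^j$. Each $\mathcal{P}_j$ is a disjoint family, and we denote its union
by~$\Omega_j$. Every cube of $\mathcal{P}_{j+1}$ lies in a cube of~$\mathcal{P}_j$.
Moreover, $\av{h}{P}\le\CD\,a^j$ for $P\in\mathcal{P}_j$. This is clear for $j=0$, and
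for $j\ge1$ it follows from maximality and Theorem~\ref{th:HK}(b). Hence
\[
\mu(P\cap\Omega_{j+1})\le a^{-j-1}\int_Ph\,d\mu\le\tfrac12\,\mu(P),
\qquad P\in\mathcal{P}_j.
\]
As $\varphi$ is constant on each such~$P$, we get
$\varphi\one_{\Omega_j}\le2\,T_{\mathcal{P}_j}
(\varphi\one_{\Omega_j\setminus\Omega_{j+1}})$. Thus
$\|\varphi\one_{\Omega_j}\|\le2A\,\|\varphi\one_{\Omega_j\setminus\Omega_{j+1}}\|$,
and Theorem~\ref{th:basic}(d) gives
\[
\|\varphi\one_{\Omega_{j+1}}\|^q
\le\|\varphi\one_{\Omega_j}\|^q-\|\varphi\one_{\Omega_j\setminus\Omega_{j+1}}\|^q
\le\beta^q\,\|\varphi\one_{\Omega_j}\|^q.
\]
So $\|\varphi\one_{\Omega_j}\|\le\beta^j\|\varphi\|$. By Lemma~\ref{le:diff},
$h\le a^{j+1}$ almost everywhere on $\Omega_j\setminus\Omega_{j+1}$. These sets
cover~$\Omega_0$ up to a null set, because $\mu(\Omega_j)\le2^{-j}\mu(\Omega_0)$.
Therefore
\[
\|h^{1/s}\varphi\|\le\sum_{j=0}^\infty a^{(j+1)/s}\,\|\varphi\one_{\Omega_j}\|
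\le R\,\|\varphi\|.
\]

\paragraph*{Step 2: Two weights.}
Multiplying $u$ and~$v$ by positive constants on a cube $Q\in\mathcal{Q}$ multiplies
$u\,T_\mathcal{Q}(vg)$ on~$Q$ by their product. We may thus assume that
$\av{u^s}{Q}=\av{v^s}{Q}=1$ for all $Q\in\mathcal{Q}$. Let $\psi\ge0$ with
$\|\psi\|_\ppp\le1$. By \eqref{eq:sym}, H\"older's inequality and
\eqref{eq:one-weight} with $h=v^s$,
\[
\int_\Omega\psi\,T_\mathcal{Q}(vg)\,d\mu
=\int_\Omega g\,v\,T_\mathcal{Q}\psi\,d\mu
\le2\,\|g\|_\pp\,\|v\,T_\mathcal{Q}\psi\|_\ppp
\le2RA\,\|g\|_\pp.
\]
Hence $\|T_\mathcal{Q}(vg)\|_\pp\le4RA\,\|g\|_\pp$. Now \eqref{eq:one-weight} with
$h=u^s$ and $\varphi=T_\mathcal{Q}(vg)$ proves the lemma with $C_0:=4R^2A$.
\end{proof}

\section{Weak-Type Inequality with Integrable Error}
\label{sec:weak}

The next estimate is the core of the proof. Both terms on its right-hand side are
integrable with respect to $d\lambda/\lambda$.

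\begin{theorem}[Weak-type inequality]\label{th:weak}
There are $\varepsilon\in(0,1)$ and $C\ge1$ such that, whenever $f\ge0$,
$\varrho_\pp(f)\le1$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
\int_{\{M^{\mathscr{D}^t}f>2\lambda\}}\lambda^{p(x)}\,d\mu(x)
\le C\int_{\{f>\lambda\}}
\big(\lambda^\varepsilon f(x)^{1-\varepsilon}\big)^{p(x)}\,d\mu(x)
+C\min\{\lambda,\lambda^{-1}\}^{\varepsilon/2}.
\end{equation}
\end{theorem}

We need one auxiliary lemma. For $\eta>0$, measure the oscillation of the weight
$\eta^{1/\pp}$ on a cube~$Q$ by
\[
\omega_Q(\eta):=\av{\eta^{1/\pp}}{Q}\,\av{\eta^{-1/\pp}}{Q}
=\frac1{\mu(Q)^2}\int_Q\int_Q
\cosh\bigg(\frac{\log\eta}{p(x)}-\frac{\log\eta}{p(y)}\bigg)\,d\mu(x)\,d\mu(y).
\]
The second expression is obtained by symmetrizing in $x$ and~$y$. It shows that
$\omega_Q(\eta)$ is a \emph{nondecreasing function of} $|\log\eta|$.

\begin{lemma}[Cubes of large oscillation]\label{le:osc}
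Let $0<\eta\le1$, and let $E$ be the union of a nonempty finite disjoint
family~$\mathcal{Q}$ of cubes, each with $\omega_Q(\eta)>2A$. Then
$\eta<\mu(E)<1/\eta$.
\end{lemma}
\begin{proof}
Put $m:=\mu(E)$. The functions $f:=m^{-1/\pp}\one_E$ and
$g:=m^{-1/\ppp}\one_E=m^{-1}m^{1/\pp}\one_E$ have norm one in $L^\pp$ and $L^\ppp$,
respectively. By \eqref{eq:sym} and H\"older's inequality,
\[
\sum_{Q\in\mathcal{Q}}\frac{\mu(Q)}{m}\,\omega_Q(m)
=\int_\Omega g\,T_\mathcal{Q}f\,d\mu\le2A.
\]
The coefficients $\mu(Q)/m$ add up to one, so some $Q\in\mathcal{Q}$ has
$\omega_Q(m)\le2A<\omega_Q(\eta)$. By monotonicity, $|\log m|<|\log\eta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Take $s$ and~$C_0$ from Lemma~\ref{le:bump}, let $\varepsilon:=1/(2s)$, and define
\[
F:=f\,\one_{\{f>\lambda\}},\qquad
g:=\lambda^\varepsilon F^{1-\varepsilon},\qquad
\eta:=\min\{\lambda,\lambda^{-1}\}^{1/2},\qquad
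\tau:=\max\{\varrho_\pp(g),\eta^\varepsilon\}.
\]
Since $g\le f$, we have $\eta^\varepsilon\le\tau\le1$. It suffices to bound the
left-hand side of~\eqref{eq:weak} by~$C\tau$.

The set $\{M^{\mathscr{D}^t}f>2\lambda\}$ is the union of the countably many cubes
with $\av{f}{Q}>2\lambda$. On each of them $\lambda<\av{F}{Q}<\infty$, because
$f-\lambda\le F\le1+f^\pp$. Any finite collection of these cubes has the same union as
its maximal members, which are pairwise disjoint. By monotone convergence, it is
therefore enough to prove
\[
\sum_{Q\in\mathcal{Q}}\int_Q\lambda^{p(x)}\,d\mu(x)\le C\tau
\]
for a nonempty finite disjoint family~$\mathcal{Q}$ with $\av{F}{Q}>\lambda$ for all
$Q\in\mathcal{Q}$. After splitting $\mathcal{Q}$ in two, we may assume that one of the
following cases occurs. Write $E$ for the union of~$\mathcal{Q}$.

\paragraph*{Case 1: $\omega_Q(\eta)>2A$ for all $Q\in\mathcal{Q}$.}
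If $\lambda\ge1$, then $F\le f^\pp$, and so
\[
\mu(E)\le\frac1\lambda\int_\Omega F\,d\mu\le\frac1\lambda=\eta^2\le\eta,
\]
contrary to Lemma~\ref{le:osc}. Thus $\lambda<1$, and the same lemma gives
\[
\int_E\lambda^{p(x)}\,d\mu(x)\le\lambda\,\mu(E)\le\frac\lambda\eta=\eta\le\tau.
\]

\paragraph*{Case 2: $\omega_Q(\eta)\le2A$ for all $Q\in\mathcal{Q}$.}
Consider the weights
\[
u:=\tau^{-1/\pp}
\quad\text{and}\quad
v:=u^{-1}\sum_{Q\in\mathcal{Q}}\bigg(\frac{F}{\av{F}{Q}}\bigg)^{\varepsilon}\one_Q.
\]
Since $\varepsilon s=\frac12$ and $\eta\le\tau^{2s}\le1$, the Cauchy--Schwarz
inequality and the monotonicity of~$\omega_Q$ show that, for $Q\in\mathcal{Q}$,
\[
\av{u^s}{Q}\av{v^s}{Q}
\le\av{u^{2s}}{Q}^{1/2}\av{u^{-2s}}{Q}^{1/2}
=\omega_Q(\tau^{2s})^{1/2}\le\omega_Q(\eta)^{1/2}\le(2A)^{1/2}.
\]
Furthermore,
\[
\varrho_\pp(ug)=\frac{\varrho_\pp(g)}{\tau}\le1
\quad\text{and}\quad
\av{vug}{Q}=\lambda^\varepsilon\av{F}{Q}^{1-\varepsilon}\ge\lambda.
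\]
Lemma~\ref{le:bump}, applied to the function~$ug$, now yields
\[
\|\lambda u\one_E\|_\pp\le\|u\,T_\mathcal{Q}(vug)\|_\pp
\le C_0\,(2A)^\varepsilon=:C_1.
\]
By Theorem~\ref{th:basic}(a),
\[
\int_E\lambda^{p(x)}\,d\mu(x)=\tau\,\varrho_\pp(\lambda u\one_E)\le C_1^{p_+}\,\tau.
\]
Adding the two cases gives~\eqref{eq:weak} with $C:=1+C_1^{p_+}$.
\end{proof}

\section{Proof of the Criterion}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first inequality in~\eqref{eq:compare} shows that (i) implies~(ii). Conversely,
assume~(ii), fix a grid~$\mathscr{D}^t$, and let $f\ge0$ with $\|f\|_\pp\le1$, so that
$\varrho_\pp(f)\le1$. Integrate~\eqref{eq:weak} over $(0,\infty)$ with respect to
$d\lambda/\lambda$. By Tonelli's theorem,
\[
\int_\Omega\frac1{p(x)}\bigg(\frac{M^{\mathscr{D}^t}f(x)}{2}\bigg)^{p(x)}d\mu(x)
\le C\int_\Omega\frac{f(x)^{p(x)}}{\varepsilon\,p(x)}\,d\mu(x)+\frac{4C}{\varepsilon}
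\le\frac{5C}{\varepsilon}.
\]
Thus $\varrho_\pp(\frac12M^{\mathscr{D}^t}f)\le5Cp_+/\varepsilon$, and
Theorem~\ref{th:basic}(a) gives $\|M^{\mathscr{D}^t}f\|_\pp\le10Cp_+/\varepsilon$. By
homogeneity, each $M^{\mathscr{D}^t}$ is bounded on $L^\pp(\Omega,\mu)$, and the second
inequality in~\eqref{eq:compare} yields~(i).
\end{proof}

\end{document}
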